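\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\supp}{supp}

\title{On Convergence to Equilibrium for the Klein--Gordon Equation
with Mixing: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_t$ be the law at time $t$ of a solution to the Klein--Gordon
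equation in $\R^n$ with a compactly supported magnetic potential and
mixing random initial data. We give a short proof of the theorem of
Dudnikova, Komech, Kopylova and Suhov that $\mu_t$ tends to a Gaussian
measure. One identity for the characteristic function replaces
Bernstein's blocks and the fourth moment bounds. Duhamel's formula
replaces Vainberg's local energy decay, so no resolvent is used and the
restriction on the magnetic field for $n=2$ disappears.
The printed statement needs a correction. Its proof tacitly uses uniform
integrability, and we show by an example that the statement is false if
no such hypothesis is added. We assume a weak form of it, which is
automatic for translation-invariant initial measures.
\end{abstract}

\section{Introduction}

A linear wave field has reversible dynamics, yet its local statistics may
relax to equilibrium. The field seen at a late time is a superposition of
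many small contributions from distant regions. If these are almost
independent, the result should be Gaussian. Dobrushin and Suhov \cite{DS}
expressed such independence, for particle systems, by a mixing condition
on the initial state. Dudnikova, Komech, Kopylova and Suhov \cite{DKKS}
carried this approach over to the Klein--Gordon equation (KGE)
\begin{equation}\label{KG}
\ddot u=\Delta_Au-m^2u,\qquad (u,\dot u)|_{t=0}=(u_0,v_0),\qquad
\Delta_A=\sum_{j=1}^n(\partial_j-iA_j(x))^2,
\end{equation}
where $x\in\R^n$ and $m>0$. Their Theorem A asserts that the law $\mu_t$
of $Y(t)=(u(\cdot,t),\dot u(\cdot,t))$ converges weakly to a Gaussian
measure as $t\to\infty$.

The proof in \cite{DKKS} has two hard parts. For $A=0$ it uses Bernstein's
`rooms' and `corridors', the sharp dispersive bound, a truncation, and an
estimate of four-point correlations that yields the Lindeberg condition.
For $A\ne0$ it uses an integrable rate of local energy decay
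\cite[Lemma 10.3]{DKKS}. That lemma is quoted from a thesis and rests on
Vainberg's analysis of the continued resolvent at low and high
frequencies \cite{V}. Related and later papers
\cite{DKRS,DKM,KK,Du} follow the same scheme. One could shorten the first
part by quoting a Central Limit Theorem (CLT) for nonstationary fields,
such as \cite{BT}, but this only moves the blocks and fourth moments
into the reference.

In this paper we dispense with both parts. We must also correct the
statement. In \cite{DKKS} only the \emph{covariance} of $\mu_0$ is assumed
translation-invariant, and in this generality $\mu_t$ need not converge
(Proposition \ref{counter}). The truncation in \cite[Section 9]{DKKS}
needs uniform integrability. We make a weaker form of this assumption
explicit as Condition {\bf S4}. We then obtain every conclusion of the
theorem, with the same mixing rate and the same topology.

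The proof consists of three arguments.

\smallskip\noindent
{\bf I.} \emph{Gaussian limit.} An observable of the free field is an
integral $X=\int\eta(x)\,dx$ of a mixing field with small weights. We
remove from this integral a growing ball centred at $x$ and apply the
fundamental theorem of calculus in the radius. This gives an approximate
Gaussian differential equation for $Ee^{isX}$, using second moments only.
The device is a continuous version of the method of Stein \cite{St} and
Tikhomirov \cite{Ti}; Stein's method was applied to fields by Bolthausen
\cite{Bo} and Takahata \cite{Tak}.

\smallskip\noindent
{\bf II.} \emph{Scattering.} To pass to $A\ne0$ one needs the existence of
an inverse wave operator, but no rate of convergence. Following Enss
\cite{En}, we start from times at which the solution is locally small.
We then use Duhamel's formula twice, a device familiar from nonlinear
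dispersive equations (see Tao \cite{Tao}).

\smallskip\noindent
{\bf III.} \emph{Compactness.} Mixing implies
$E\|SY_0\|^2\le C\|S\|_{\HS}^2$, where $\HS$ stands for Hilbert--Schmidt.
We show that, seen from a bounded region, the perturbed dynamics is a
fixed operator applied to the free dynamics, plus a remainder of bounded
HS norm. The remainder need not decay. Of Vainberg's theory we keep only
the starting point: singularities leave every ball.

\smallskip
The duality formula, the free energy bound and the computation of the
limiting covariance are short already in \cite{DKKS}, and we repeat them
with proofs. Apart from basic facts, we quote Ibragimov's covariance
inequality, the RAGE theorem, Rellich's uniqueness theorem, unique
continuation and propagation of singularities. Each is stated below.

Section 2 contains the statements. Sections 3--6 treat constant
coefficients, with argument {\bf I} in Section 6. Arguments {\bf II} and
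{\bf III} occupy Sections 7 and 8. Two oscillatory integrals are estimated
in Appendix A, and the counterexample is built in Appendix B.

\section{Main results}

\subsection{Notation}

The potential is subject to two conditions:

\smallskip\noindent
{\bf E1.} The functions $A_j$ are real and smooth.\\
{\bf E2.} They vanish for $|x|>R_0$, where $R_0<\infty$.

\smallskip\noindent
Condition {\bf E3} of \cite{DKKS}, that
$\partial_2A_1\not\equiv\partial_1A_2$ if $n=2$, will not be needed.
We write $B_R(x)$ for an open ball, $B_R=B_R(0)$ and
$\langle s\rangle=(1+s^2)^{1/2}$.

\begin{definition}
For $s\in\R$ let
$\cH^s=H^{1+s}_{\rm loc}(\R^n)\oplus H^s_{\rm loc}(\R^n)$. The phase space
is $\cH=\cH^0$, with seminorms
\[
\|Y\|_R^2=\int_{B_R}\big(|v|^2+|\nabla u|^2+m^2|u|^2\big)\,dx,
\qquad Y=(u,v).
\]
The same integral over $\R^n$ defines the norm $\|Y\|$ of the energy space
$\cE=H^1\oplus L^2$. Finally, $H=L^2\oplus H^1$ and
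$\cD=C_0^\infty\oplus C_0^\infty$.
\end{definition}

Functions are complex-valued. In covariances, and in the real $L^2$
pairing
$\langle Y,\Psi\rangle=\langle Y^0,\Psi^0\rangle+\langle Y^1,\Psi^1\rangle$,
we regard $\mathbb C$ as $\R^2$. The exchange of components
$\Sigma(\Psi^0,\Psi^1)=(\Psi^1,\Psi^0)$ is an isomorphism between $H$ and
$\cE$.

Let $U(t):Y_0\mapsto Y(t)$ be the group of \eqref{KG}, with generator
$\cA(u,v)=(v,\Delta_Au-m^2u)$. Let $U_0(t)$ and $\cA_0$ correspond to
$A=0$. We use the standard consequences of the energy method. Both groups
act continuously in $\cH$, preserve $\cD$ and propagate with speed at most
one, and $\|U_0(t)Y\|_R\le\|Y\|_{R+|t|}$. The group $U_0(t)$ is unitary in
$\cE$. The group $U(t)$ is unitary for the equivalent norm in which
$\nabla-iA$ replaces $\nabla$. Both generators have domain
$H^2\oplus H^1$.

Put $U'(t)=\Sigma U(t)\Sigma$ and $U_0'(t)=\Sigma U_0(t)\Sigma$. These
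groups are uniformly bounded in $H$, and
\begin{equation}\label{dual}
\langle U(t)Y_0,\Psi\rangle=\langle Y_0,U'(t)\Psi\rangle,
\qquad Y_0\in\cH,\quad\Psi\in\cD .
\end{equation}
Indeed, let $\psi$ be the solution with data $\Sigma\Psi$. Since
$\Delta_A$ is symmetric,
$\langle u(s),\dot\psi(t-s)\rangle+\langle\dot u(s),\psi(t-s)\rangle$
does not depend on $s$. Compare $s=t$ with $s=0$.

\subsection{Random solution. Convergence to equilibrium}

Let $Y_0$ be a random element of $\cH$ with Borel law $\mu_0$, and let
$\mu_t$ be the law of $Y(t)=U(t)Y_0$. Its characteristic functional is
$\hat\mu_t(\Psi)=E\exp(i\langle Y(t),\Psi\rangle)$, $\Psi\in\cD$. We shall
prove weak convergence in $\cH^{-\ve}$, that is,
\begin{equation}\label{conv}
\int f\,d\mu_t\to\int f\,d\mu_\infty,\qquad t\to\infty,
\end{equation}
for all bounded continuous $f:\cH^{-\ve}\to\R$.

\subsection{Mixing condition}

For an open set $\cO$, let $\sigma(\cO)$ be the $\sigma$-algebra generated
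by the variables $\langle Y_0,\Psi\rangle$ with $\Psi\in\cD$ supported in
$\cO$. The Ibragimov--Linnik coefficient is the nonincreasing function
\[
\varphi(r)=\sup\frac{|\mu_0(M_1\cap M_2)-\mu_0(M_1)\mu_0(M_2)|}{\mu_0(M_2)} .
\]
Here $M_j\in\sigma(\cO_j)$, $\mu_0(M_2)>0$, and $\cO_1,\cO_2$ run over
bounded open sets at distance at least $r$. If $\xi_j$ is
$\sigma(\cO_j)$-measurable for such sets, Ibragimov's inequality
\cite[17.2.3]{IL} states that
\begin{equation}\label{ibr}
|E\xi_1\xi_2-E\xi_1E\xi_2|\le
C\varphi^{1/p}(r)\,\|\xi_1\|_{L^p(\mu_0)}\|\xi_2\|_{L^q(\mu_0)},
\qquad \tfrac1p+\tfrac1q=1,
\end{equation}
with an absolute constant $C$. We use $p=2$ and the limiting case $p=1$.

\subsection{Main assumptions and results}

The first four conditions on $\mu_0$ are those of \cite{DKKS}. Pointwise
identities are understood almost everywhere.

\smallskip\noindent
{\bf S0.} $EY_0(x)=0$.\\
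{\bf S1.} $E\big(Y_0^i(x)\otimes Y_0^j(y)\big)=q_0^{ij}(x-y)$ for
$i,j=0,1$.\\
{\bf S2.} $E\big(|v_0(x)|^2+|\nabla u_0(x)|^2+m^2|u_0(x)|^2\big)=e_0<\infty$.\\
{\bf S3.} $\int_0^\infty r^{n-1}\varphi^{1/2}(r)\,dr<\infty$.\\
{\bf S4.} For each $\Psi\in\cD$, the variables
$\langle Y_0,\Psi(\cdot-x)\rangle^2$, $x\in\R^n$, are uniformly
integrable.

\smallskip
Let $\mathcal P$ be the tempered fundamental solution of $-\Delta+m^2$.
Set
\begin{equation}\label{qinf}
q_\infty=\frac12\begin{pmatrix}
q_0^{00}+\mathcal P*q_0^{11}& q_0^{01}-q_0^{10}\\
q_0^{10}-q_0^{01}& q_0^{11}+(m^2-\Delta)q_0^{00}\end{pmatrix},
\end{equation}
and
$\cQ_\infty(\Psi,\Psi)=\sum_{i,j}\langle q_\infty^{ij}(x-y),
\Psi^i(x)\otimes\Psi^j(y)\rangle$. Define $\cQ_0$ from $q_0$ in the same
way. By Section 5, $\cQ_\infty$ extends continuously to $H$.

\begin{thmA}
Let $n\ge1$, $m>0$, and let {\bf E1, E2} and {\bf S0--S4} hold. Then
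there is a measure $\mu_\infty$ such that:

i) the convergence \eqref{conv} holds for every $\ve>0$;

ii) $\mu_\infty$ is a Gaussian probability measure on $\cH$;

iii) $\hat\mu_\infty(\Psi)=\exp\{-\frac12\cQ_\infty(W\Psi,W\Psi)\}$ for
$\Psi\in\cD$, where $W:\cD\to H$ is the continuous linear operator
$W\Psi=\lim_{t\to\infty}U_0'(-t)U'(t)\Psi$.
\end{thmA}

The limit is stationary: let $t\to\infty$ in
$\hat\mu_t(U'(s)\Psi)=\hat\mu_{t+s}(\Psi)$.

\subsection{Remarks on the conditions}

i) Given {\bf S2}, Condition {\bf S4} holds if $\mu_0$ is
translation-invariant or Gaussian. By the Cauchy--Schwarz inequality it
also holds if the variables $|Y_0(x)|^2$ are uniformly integrable. The
last property is what the reduction to bounded data in
\cite[Section 9]{DKKS} requires, since the discarded part must have small
variance uniformly in $x$.

\smallskip\noindent
ii) Condition {\bf S4} cannot simply be deleted.

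\begin{pro}\label{counter}
Let $A=0$ and $n\ge1$. There are a measure $\mu_0$ satisfying
{\bf S0--S3}, with $\varphi(r)=0$ for $r\ge2$, and a function
$\Psi\in\cD$ such that $\hat\mu_t(\Psi)$ has no limit as $t\to\infty$.
\end{pro}

\noindent
For $n\ge3$ this example meets all the printed hypotheses of
\cite[Theorem A]{DKKS}. We use {\bf S4} only through Lemma \ref{clt}.
Compactness and convergence of the covariance hold under {\bf S0--S3}
alone.

\smallskip\noindent
iii) The Rosenblatt version of the theorem, \cite[Section 2.5]{DKKS},
needs no correction. There $(u_0,\nabla u_0,v_0)(x)$ has bounded moments
of order $2+\delta$, which gives {\bf S4}. The Rosenblatt coefficient
$\alpha$, defined like $\varphi$ without the denominator, satisfies
$\int_0^\infty r^{n-1}\alpha^{\delta/(2+\delta)}(r)\,dr<\infty$.
Davydov's inequality \cite{Da} is \eqref{ibr} with $1/p+1/q<1$ and with
$\alpha^{1-1/p-1/q}$ in place of $\varphi^{1/p}$. Use it with
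$(p,q)=(2+\delta,2+\delta)$ instead of $(2,2)$, and with
$(1+\delta/2,\infty)$ instead of $(1,\infty)$. Our proof then goes through
with $\alpha^{\delta/(2+\delta)}$ replacing both $\varphi^{1/2}$ and
$\varphi$.

\section{Equations with constant coefficients}

\begin{thmB}
Let $A=0$, $n\ge1$, $m>0$, and let {\bf S0--S4} hold. Then i)--iii) of
Theorem A are true with $W=I$, and $\mu_\infty$ is translation-invariant.
\end{thmB}

The theorem follows from two propositions, proved in Sections 4 and 6.
The second is stated in a form that also serves for variable
coefficients.

\begin{pro}\label{free}
Under {\bf S1} and {\bf S2},
$\sup_{t}E\|U_0(t)Y_0\|_R^2<\infty$ for every $R>0$.
\end{pro}

\begin{pro}\label{char}
Let {\bf S0--S4} hold. Suppose that $\Phi\in H$, $\Psi_t\in\cD$ and
$\|\Psi_t-U_0'(t)\Phi\|_H\to0$ as $t\to\infty$. Then
\[
E\exp(i\langle Y_0,\Psi_t\rangle)\to
\exp\{-\tfrac12\cQ_\infty(\Phi,\Phi)\}.
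\]
\end{pro}

\begin{proof}[Proof of Theorem B]
Let $\delta>0$. By Proposition \ref{free} and Chebyshev's inequality,
there are numbers $c_R$ such that the set
\[
\mathcal K=\{Y\in\cH:\ \|Y\|_R\le c_R,\ R=1,2,\dots\}
\]
has $\mu_t(\mathcal K)\ge1-\delta$ for all $t\ge0$. This set is compact in
$\cH^{-\ve}$, by the compact Sobolev embedding and weak lower
semicontinuity of the seminorms. By Prokhorov's theorem the family
$\{\mu_t\}$ is relatively compact. Each limit point gives $\mathcal K$
mass at least $1-\delta$, so it is carried by $\cH$.

By \eqref{dual} and Proposition \ref{char} with $\Psi_t=U_0'(t)\Psi$,
each limit point as $t\to\infty$ has characteristic functional
$\exp\{-\frac12\cQ_\infty(\Psi,\Psi)\}$. The functionals
$\langle\cdot,\Psi\rangle$ generate the Borel $\sigma$-algebras of $\cH$
and of $\cH^{-\ve}$. Hence the limit point is unique, Gaussian and
translation-invariant.
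\end{proof}

\section{Compactness of the family of measures}

\begin{proof}[Proof of Proposition \ref{free}]
We follow \cite[Section 5]{DKKS}. The mean energy of $U_0(t)Y_0$ in a ball
is a sum of terms $E\langle U_0(t)Y_0,\Psi_l\rangle^2$: expand $\dot u$,
$\nabla u$ and $mu$ in an orthonormal basis of test functions on the ball.
Since $U_0(t)$ commutes with translations, {\bf S1} shows that this sum
does not depend on the centre of the ball. So the mean energy density is
a constant $e_t$. The local energy inequality gives
$e_t|B_R|\le e_0|B_{R+|t|}|$, and $R\to\infty$ yields $e_t\le e_0$.
\end{proof}

\section{Convergence of the covariance functions}

In this section we assume {\bf S0--S3}. Regard $Z=(u_0,\nabla u_0,v_0)$
as a real vector field.

\begin{lemma}\label{var}
We have $q_0\in L^1$. For every compactly supported $f\in L^2$,
\begin{equation}\label{L2}
E\Big(\int Z\cdot f\,dx\Big)^2\le C\|f\|_{L^2}^2 ,
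\end{equation}
where $C$ does not depend on $f$.
\end{lemma}

\begin{proof}
Define $Z(x)$ as the limit of a sequence of standard mollifications where
this limit exists, and as zero elsewhere. Then $Z(x)$ is
$\sigma(B_r(x))$-measurable for every $r>0$. By {\bf S0}, {\bf S2} and
\eqref{ibr},
\[
|E\,Z(x)\otimes Z(y)|\le C\varphi^{1/2}(|x-y|/2).
\]
The right side is integrable in $x-y$ by {\bf S3}. Young's inequality
gives \eqref{L2}.
\end{proof}

In particular $\hat q_0$ is bounded, and $\cQ_0$ is continuous on
$L^2\oplus L^2$.

\begin{pro}\label{cov}
The form $\cQ_\infty$ is continuous on $H$. For each $\Phi\in H$,
\[
\cQ_0(U_0'(t)\Phi,U_0'(t)\Phi)\to\cQ_\infty(\Phi,\Phi),\qquad t\to\infty .
\]
\end{pro}

\begin{proof}
Take the Fourier transform of each real component, and put
$\om=\om(k)=(|k|^2+m^2)^{1/2}$. Solving the free equation gives
\begin{equation}\label{four}
\widehat{U_0'(t)\Phi}=\hat\Phi\cos\om t+\widehat{J\Phi}\sin\om t,
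\qquad \widehat{J\Phi}=(-\om\hat\Phi^1,\ \om^{-1}\hat\Phi^0).
\end{equation}
The operator $J:H\to L^2\oplus L^2$ is bounded. Formula \eqref{qinf} says
exactly that
\begin{equation}\label{half}
\cQ_\infty(\Phi,\Phi)=\tfrac12\cQ_0(\Phi,\Phi)+\tfrac12\cQ_0(J\Phi,J\Phi),
\end{equation}
which proves continuity. By Plancherel's identity and \eqref{four},
$\cQ_0(U_0'(t)\Phi,U_0'(t)\Phi)$ differs from \eqref{half} by two
integrals $\int e^{\pm2i\om t}g_\pm(k)\,dk$ with $g_\pm\in L^1$. They tend
to zero by Lemma \ref{disp}.
\end{proof}

\section{Convergence of characteristic functionals}

Fix a real even $\theta\in C_0^\infty(B_1)$ and put $\xi=\theta*Y_0$. This
is a smooth $\R^4$-valued field of mean zero, and $\xi(x)$ is
$\sigma(B_1(x))$-measurable. By {\bf S4}, $\sup_xE|\xi(x)|^2<\infty$ and
\[
\kappa(\Lambda):=\sup_xE\big(|\xi(x)|^2\,\mathbf 1_{|\xi(x)|^2>\Lambda}\big)
\to0,\qquad\Lambda\to\infty .
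\]

\begin{lemma}\label{clt}
Let {\bf S0--S4} hold. Let the functions $f_t\in\cD$ be bounded in $L^2$
and tend to zero in $L^\infty$ as $t\to\infty$. Then
$X_t=\int\xi\cdot f_t\,dx$ satisfies
\[
Ee^{iX_t}-\exp\{-\tfrac12EX_t^2\}\to0,\qquad t\to\infty .
\]
\end{lemma}

\begin{proof}
{\it Step 1.} We drop the index $t$ and set
\[
\eta(x)=\xi(x)\cdot f(x),\qquad X(x,r)=\int_{|y-x|>r}\eta(y)\,dy .
\]
The function $r\mapsto X(x,r)$ is continuously differentiable, equals $X$
at $r=0$ and vanishes for large $r$. Integrating the $r$-derivative of
$e^{isX(x,r)}$, we obtain for every $x$
\begin{equation}\label{key}
e^{isX}=1+is\int\eta(y)\,e^{isX(x,|x-y|)}\,dy .
\end{equation}
Let $h(s)=Ee^{isX}$ and $\gamma=EX^2=\iint E\eta(x)\eta(y)\,dx\,dy$.
Insert \eqref{key} into $h'(s)=i\int E\big(\eta(x)e^{isX}\big)dx$. Since
$E\eta(x)=0$, this gives
\[
h'(s)+s\gamma h(s)=-s\iint\Gamma_s(x,y)\,dx\,dy,
\]
where
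\[
\Gamma_s(x,y)=E\Big[\eta(x)\eta(y)\big(e^{isX(x,|x-y|)}-h(s)\big)\Big].
\]
Multiply by $e^{\gamma(s^2-1)/2}$ and integrate over $0\le s\le1$:
\begin{equation}\label{ode}
|h(1)-e^{-\gamma/2}|\le\sup_{0\le s\le1}\iint|\Gamma_s(x,y)|\,dx\,dy .
\end{equation}

{\it Step 2.} Fix $R\ge4$ and let $|x-y|>R$. In $\Gamma_s$, the factor
multiplying $\eta(x)$ has modulus at most $2|\eta(y)|$. It is determined
by $Y_0$ on a bounded open set at distance at least $|x-y|-2$ from
$B_1(x)$. Since $E\eta(x)=0$, inequality \eqref{ibr} with $p=2$ gives
\[
|\Gamma_s(x,y)|\le C|f(x)||f(y)|\,\varphi^{1/2}(|x-y|/2).
\]

{\it Step 3.} Let $|x-y|\le R$. Take $L>R+2$, put $g=e^{isX(x,L)}$, and
write
\[
e^{isX(x,|x-y|)}-h(s)=(g-Eg)+\rho,\qquad
\rho=\big(e^{isX(x,|x-y|)}-g\big)+E\big(g-e^{isX}\big).
\]
The variables $\eta(x)\eta(y)$ and $g$ are determined on sets at distance
at least $L-R-2$. By \eqref{ibr} with $p=1$, the term $g-Eg$ contributes
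at most $C|f(x)||f(y)|\varphi(L-R-2)$ to $|\Gamma_s|$. Next,
\[
|\rho|\le4,\qquad
E|\rho|\le2\int_{B_L(x)}E|\eta(z)|\,dz\le CL^n\|f\|_{L^\infty}.
\]
As $2|\xi(x)||\xi(y)|\le|\xi(x)|^2+|\xi(y)|^2$, the term $\rho$
contributes at most
$|f(x)||f(y)|\big(\Lambda E|\rho|+4\kappa(\Lambda)\big)$, for any
$\Lambda>0$.

{\it Step 4.} Since $\int|f(x)||f(x+z)|\,dx\le\|f\|_{L^2}^2\le C$, the
right side of \eqref{ode} is at most
\[
C\int_{|z|>R}\varphi^{1/2}(|z|/2)\,dz
+CR^n\Big(\varphi(L-R-2)+\kappa(\Lambda)+\Lambda L^n\|f_t\|_{L^\infty}\Big).
\]
Let $t\to\infty$, then $L,\Lambda\to\infty$, and finally $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{char}]
Let $\Phi_1=\theta*\Psi$ with $\Psi\in\cD$, and let $f_t=U_0'(t)\Psi$. The
free group commutes with convolutions, so
$\langle Y_0,U_0'(t)\Phi_1\rangle=\int\xi\cdot f_t\,dx$. The functions
$f_t$ are bounded in $L^2$. They tend to zero uniformly, by \eqref{four}
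and Lemma \ref{disp}. Hence Lemma \ref{clt} and Proposition \ref{cov} give
\[
E\exp(i\langle Y_0,U_0'(t)\Phi_1\rangle)\to
\exp\{-\tfrac12\cQ_\infty(\Phi_1,\Phi_1)\}.
\]
By \eqref{L2},
$E|\langle Y_0,\Psi_t-U_0'(t)\Phi_1\rangle|\le C\|\Psi_t-U_0'(t)\Phi_1\|_H$.
Therefore
\[
\limsup_{t\to\infty}\big|E\exp(i\langle Y_0,\Psi_t\rangle)
-\exp\{-\tfrac12\cQ_\infty(\Phi_1,\Phi_1)\}\big|\le C\|\Phi-\Phi_1\|_H,
\]
with $C$ independent of $\theta$ and $\Psi$. As $\theta$ and $\Psi$ vary,
the functions $\Phi_1$ form a dense subset of $H$. Let $\Phi_1\to\Phi$.
\end{proof}

\section{The scattering theory}

In this section and the next, operators act in $\cE$. The perturbation
$V=\cA-\cA_0$ is given by $V(u,v)=(0,(\Delta_A-\Delta)u)$. It is bounded,
and $V=\chi V=V\chi$ for any cutoff $\chi$ equal to $1$ near
$\overline B_{R_0}$. Duhamel's formula has the two forms
\begin{equation}\label{duh}
D(t):=U(t)-U_0(t)=\int_0^tU_0(s)VU(t-s)\,ds=\int_0^tU(t-s)VU_0(s)\,ds .
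\end{equation}

Waves with frequency near $\pm m$ move slowly, and we treat them
separately. Take an even $\beta\in C_0^\infty(\R)$ with $0\le\beta\le1$
and $\beta=1$ near $\pm m$. Write
$\beta(\lambda)=\int b(s)e^{i\lambda s}ds$, with $b$ an even Schwartz
function, and set
\[
\Pi=\int b(s)U(s)\,ds=\beta(-i\cA),\qquad \Pi_0=\int b(s)U_0(s)\,ds .
\]
Thus $\Pi_0$ is the scalar Fourier multiplier $\beta(\om(k))$, which has
compact support and equals $1$ near $k=0$. The following fact about the
\emph{free} group is proved in Appendix A by integration by parts.

\begin{lemma}\label{nonst}
Let $\chi\in C_0^\infty(\R^n)$. Then $\chi\Pi_0$ is an HS operator, and
there is $\tau>0$ such that
\[
\|\chi U_0(t)(1-\Pi_0)\chi\|_{\HS}\le Ct^{-3},\qquad t\ge\tau .
\]
\end{lemma}

\begin{theorem}\label{scat}
Let {\bf E1} and {\bf E2} hold. For each $F\in\cD$ the limit of
$U_0(-t)U(t)F$ as $t\to\infty$ exists in $\cE$. Consequently $W$ is well
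defined, $\|W\Psi\|_H\le C\|\Psi\|_H$, and
\begin{equation}\label{asym}
\|U'(t)\Psi-U_0'(t)W\Psi\|_H\to0,\qquad t\to\infty,\quad\Psi\in\cD .
\end{equation}
\end{theorem}

\begin{proof}
{\it Step 1.} The generator $\cA$ has no eigenvalues. Otherwise
$-\Delta_Au=\lambda u$ for some nonzero $u\in H^2$, and
$\lambda\|u\|_{L^2}^2=\|(\nabla-iA)u\|_{L^2}^2$. If $\lambda=0$, then
$\nabla u=iAu$, so $|u|^2$ is constant and $u=0$. If $\lambda>0$, we use
two classical facts. By Rellich's theorem \cite{Re}, an $L^2$ solution of
$(\Delta+\lambda)u=0$ in $|x|>R_0$ vanishes there. By unique continuation
\cite[Section 17.2]{Ho}, an $H^2$ function on $\R^n$ that satisfies
$|\Delta u|\le C(|u|+|\nabla u|)$ and vanishes on a nonempty open set is
zero. So again $u=0$.

The RAGE theorem \cite[Theorem XI.115]{RS} says that if the generator of a
unitary group $U(t)$ has no eigenvalues, then
$T^{-1}\int_{-T}^T\|SU(t)G\|\,dt\to0$ as $T\to\infty$, for every compact
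operator $S$ and every vector $G$. Take $G=(\cA-1)F$ and
$S=V(\cA-1)^{-1}$, which is compact by the Sobolev embedding. We find that
the bounded function $a(t)=\|VU(t)F\|$ has time average zero. By dominated
convergence, so has
\[
a^*(t)=\int_\R\langle r\rangle^{-2}a(t+r)\,dr .
\]
Choose $t_j\to\infty$ with $a^*(t_j)\to0$, and put $F_j=U(t_j)F$. Since
\[
\|U_0(-t_j-t)U(t_j+t)F-U_0(-t_j)U(t_j)F\|=\|D(t)F_j\|,
\]
the Cauchy criterion reduces the theorem to
\begin{equation}\label{goal}
\sup_{t\ge0}\|D(t)F_j\|\to0,\qquad j\to\infty .
\end{equation}
Below, $C_\beta$ may depend on $\beta$ and $F$, while $C$ does not.

{\it Step 2.} The first form of \eqref{duh} gives, for all real $s$,
\[
\|D(s)F_j\|\le\Big|\int_0^sa(t_j+r)\,dr\Big|\le\langle s\rangle^2a^*(t_j).
\]
Since $\Pi_0=\Pi-\int b(s)D(s)\,ds$, and $\Pi$ commutes with $U(t_j)$,
\begin{equation}\label{slow}
\|\Pi_0F_j\|\le C\|\Pi F\|+C_\beta\,a^*(t_j).
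\end{equation}

{\it Step 3.} Choose $\chi\in C_0^\infty$ equal to $1$ near
$\overline B_{R_0}\cup\supp F$. By Lemma \ref{nonst}, the operator norm of
$VU_0(s)(1-\Pi_0)\chi$ is at most $C_\beta\langle s\rangle^{-3}$ for all
$s\ge0$. Use the second form of \eqref{duh} for $D(t)$, and the first form
to write
\[
F_j=U_0(t_j)\chi F+\int_0^{t_j}U_0(r)\chi VU(t_j-r)F\,dr .
\]
For all $t\ge0$ we obtain
\begin{align*}
\|D(t)(1-\Pi_0)F_j\|&\le C\int_0^\infty\|VU_0(s)(1-\Pi_0)F_j\|\,ds\\
&\le C_\beta\int_0^\infty\Big(\langle s+t_j\rangle^{-3}
+\int_0^{t_j}\langle s+r\rangle^{-3}a(t_j-r)\,dr\Big)ds\\
&\le C_\beta\big(\langle t_j\rangle^{-2}+a^*(t_j)\big).
\end{align*}
Together with \eqref{slow} and $\|D(t)\|\le C$, this bounds the upper
limit in \eqref{goal} by $C\|\Pi F\|$. Now shrink $\supp\beta$ to
$\{\pm m\}$. Then $\Pi F\to0$ by the spectral theorem, because $\cA$ has no
eigenvalues. This proves \eqref{goal}. The assertions about $W$ follow on
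taking $F=\Sigma\Psi$.
\end{proof}

\section{Convergence to equilibrium for variable coefficients}

Only the mean local energy remains to be bounded.

\begin{pro}\label{tight}
Under {\bf E1, E2} and {\bf S0--S3},
$\sup_{t\ge0}E\|U(t)Y_0\|_R^2<\infty$ for every $R>0$.
\end{pro}

\begin{proof}[Proof of Theorem A]
By \eqref{asym}, Proposition \ref{char} applies to $\Psi_t=U'(t)\Psi$ and
$\Phi=W\Psi$. With \eqref{dual} it gives
$\hat\mu_t(\Psi)\to\exp\{-\frac12\cQ_\infty(W\Psi,W\Psi)\}$. Now argue as
in Section 3, with Proposition \ref{tight} in place of Proposition
\ref{free}.
\end{proof}

To prove the proposition, fix $R>R_0$ and $\chi\in C_0^\infty(B_R)$. Put
$T=2R$ and $K=\chi U(T)$.

\begin{lemma}\label{smooth}
For each $\tau>0$, $KD(\tau)$ is an HS operator.
\end{lemma}

\begin{proof}
We use propagation of singularities \cite[Theorem 26.1.1]{Ho}. Suppose
that $w$ solves, in an open set, a homogeneous linear equation with smooth
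coefficients and principal part $\partial_t^2-\Delta$. Then its wave front
set $\mathrm{WF}(w)$ over that set is a union of maximal null
bicharacteristics. These are the same for all such equations, and they lie
over straight lines travelled with unit speed.

Let $F\in\cE$. Let $w$ and $\tilde w$ be the first components of $D(t)F$
and of $U(t-\tau)D(\tau)F$. The function $\tilde w$ solves the KGE
everywhere, and both functions solve the free KGE for $|x|>R_0$. The
Cauchy data of $w$ vanish at $t=0$, and those of $w-\tilde w$ vanish at
$t=\tau$. By finite speed of propagation,
\[
w=0\ \text{ for }|x|>R_0+|t|,\qquad
w=\tilde w\ \text{ for }|x|>R_0+|t-\tau| .
\]
Suppose that $\tilde w$ is singular at $(x_0,\tau+T)$ with $|x_0|<R$. Then
$\mathrm{WF}(\tilde w)$ contains a whole bicharacteristic over a line
through this point. For $t\le\tau$ the line stays in $|x|>T-R>R_0$. So the
bicharacteristic belongs to $\mathrm{WF}(w)$ at $t=\tau$, and hence at
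$t=0$. But $w$ vanishes near that point, a contradiction.

Thus $KD(\tau)F$ is smooth and supported in $\supp\chi$. By the closed
graph theorem, $KD(\tau)$ is bounded from $\cE$ to
$H_0^N(B_R)\oplus H_0^N(B_R)$ for each $N$. For $N>1+n/2$ the embedding of
this space in $\cE$ is HS.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tight}]
{\it Step 1.} Take $\chi_1\in C_0^\infty$ equal to $1$ on $B_{3R}$, so
that $K=K\chi_1$ and $V=\chi_1V$. Let $\tau$ be given by Lemma \ref{nonst}
for $\chi_1$ and any fixed $\beta$. From
$D(\tau+t)=D(\tau)U(t)+U_0(\tau)D(t)$ and \eqref{duh},
\begin{align*}
KD(\tau+t)={}&[KD(\tau)]\,U(t)+K\,[\chi_1\Pi_0]\,U_0(\tau)D(t)\\
&+\int_0^tK\,[\chi_1U_0(\tau+s)(1-\Pi_0)\chi_1]\,VU(t-s)\,ds .
\end{align*}
The operators in square brackets are HS by Lemmas \ref{smooth} and
\ref{nonst}, and the HS norm of the last one is integrable over $s\ge0$.
All other factors are uniformly bounded. Hence
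\begin{equation}\label{hs}
\sup_{t\ge\tau}\|KD(t)\|_{\HS}<\infty .
\end{equation}

{\it Step 2.} Let $t\ge\tau$. Take $\zeta\in C_0^\infty$ equal to $1$ on
$B_{3R+t}$, with $|\zeta|+|\nabla\zeta|\le2$. By finite speed of
propagation,
\[
\chi U(T+t)Y_0=K\chi_1U_0(t)Y_0+S\zeta Y_0,\qquad S=KD(t).
\]
The first term has bounded second moment by Proposition \ref{free}. By
\eqref{L2}, $E|(\zeta Y_0,F)_\cE|^2\le C\|F\|^2$ for $F\in\cE$, with $C$
independent of $\zeta$. So, for an orthonormal basis $\{G_l\}$ of $\cE$,
\[
E\|S\zeta Y_0\|^2=\sum_lE|(\zeta Y_0,S^*G_l)_\cE|^2\le C\|S\|_{\HS}^2 .
\]
By \eqref{hs}, $E\|\chi U(t)Y_0\|^2$ is therefore bounded for
$t\ge T+\tau$. For $0\le t\le T+\tau$ it is bounded by {\bf S2} and finite
speed of propagation. Since $R$ and $\chi$ are arbitrary, the proof is
complete.
\end{proof}

\appendix

\section{Appendix. Fourier transform calculations}

\begin{lemma}\label{disp}
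If $g\in L^1(\R^n)$, then
$\sup_x\big|\int e^{-ik\cdot x\pm i\om t}g(k)\,dk\big|\to0$ as
$t\to\infty$.
\end{lemma}

\begin{proof}
By density and linearity, we may take $g$ to be the indicator of a box.
On the box, $\partial_{k_1}^2\om\ge m^2/\om^3\ge c>0$. Van der Corput's
lemma states that $|\int_Ie^{i\psi}|\le C\lambda^{-1/2}$ for a real phase
with $|\psi''|\ge\lambda$ on an interval $I$. So the integral in $k_1$ is
$O(t^{-1/2})$, uniformly in the other variables.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nonst}]
The HS norm in $\cE$ of a matrix integral operator is controlled by the
$L^2(\R^{2n})$ norms of its kernel and of the $x$-gradient of its kernel.
The kernel of $\chi\Pi_0$ is $\chi(x)$ times a Schwartz function of $x-y$.
This proves the first claim.

The entries of the convolution kernel of $U_0(t)(1-\Pi_0)$, and their
derivatives, are finite sums of oscillatory integrals
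\[
\int e^{it\psi(k)}g(k)\,dk,\qquad \psi(k)=\pm\om(k)-k\cdot z/t,\quad z=x-y .
\]
Here $g$ vanishes near $k=0$ and is a symbol of some order $M$, that is,
$|\partial^\nu g|\le C_\nu(1+|k|)^{M-|\nu|}$. On $\supp g$ we have
$|\nabla\om|\ge c>0$. If $x,y\in\supp\chi$ and $t$ is large, then
$|\nabla\psi|\ge c/2$ there, and $\nabla\psi/|\nabla\psi|^2$ obeys symbol
estimates of order $0$ uniformly in $z$ and $t$. Integration by parts
replaces $g$ with $it^{-1}\,{\rm div}(g\nabla\psi/|\nabla\psi|^2)$. This
gains a factor $t^{-1}$ and lowers the order by one. After
$N>\max(M+n,3)$ steps the integral converges absolutely and is
$O(t^{-N})$.
\end{proof}

\section{Appendix. A counterexample}

\begin{proof}[Proof of Proposition \ref{counter}]
Fix a real even $\theta\in C_0^\infty(B_1)$, $\theta\ne0$. Let
$p:\R^n\to(0,1]$ be a measurable function, to be chosen below. Let
$\{y_l\}$ be a Poisson process with intensity $p(y)\,dy$, marked by
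independent symmetric signs $\epsilon_l$. Set
\[
u_0=0,\qquad v_0(x)=\sum_l\epsilon_l\,p(y_l)^{-1/2}\,\theta(x-y_l).
\]
The sum is locally finite, so $Y_0\in\cH$. The field $v_0$ has mean zero
and covariance $(\theta*\theta)(x-y)$, \emph{whatever $p$ is}. Its
restrictions to sets at distance at least $2$ are independent. Thus
{\bf S0--S3} hold.

Take $\Psi=(0,\theta)$ and $f_t=\theta*(U_0'(t)\Psi)^1$. By \eqref{dual},
$\langle Y(t),\Psi\rangle=\sum_l\epsilon_lp(y_l)^{-1/2}f_t(y_l)$. The
exponential formula for Poisson sums gives
\begin{equation}\label{poi}
-\log\hat\mu_t(\Psi)=\int p\,\big(1-\cos(p^{-1/2}f_t)\big)\,dy .
\end{equation}
The integrand lies between $0$ and $\min(f_t^2/2,\,2p)$. The functions
$f_t$ have compact support and do not depend on $p$. By Lemma \ref{disp},
$\|f_t\|_{L^\infty}\to0$. By Proposition \ref{cov} and \eqref{half},
\[
\int f_t^2\,dy=E\langle Y(t),\Psi\rangle^2\to
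\gamma:=\cQ_\infty(\Psi,\Psi)\ge\tfrac12\|\theta*\theta\|_{L^2}^2>0 .
\]

Start with $r_1=0$. Choose successively $t_j>j$ and $r_{j+1}>r_j+1$ so
that
\[
\int_{|y|<r_j}f_{t_j}^2\,dy<1/j,\qquad\supp f_{t_j}\subset B_{r_{j+1}} .
\]
On the shell $r_j\le|y|<r_{j+1}$ put $p(y)=1$ for even $j$, and
$p(y)=e^{-|y|}$ for odd $j$. At $t=t_j$, the complement of the $j$-th
shell contributes at most $1/(2j)$ to \eqref{poi}. For even $j$ the shell
contributes $\gamma/2+o(1)$. For odd $j$ it contributes at most
$2\int_{|y|\ge r_j}e^{-|y|}dy=o(1)$. Hence $\hat\mu_{t_j}(\Psi)$ tends to
$e^{-\gamma/2}<1$ along even $j$ and to $1$ along odd $j$.
\end{proof}

\end{document}
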